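\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J_2}
\newcommand{\DD}{\mathcal D}
\newcommand{\PB}{\mathcal P_B}
\newcommand{\PS}{\mathcal P_S}
\newcommand{\tW}{\widetilde W}
\newcommand{\tB}{\widetilde B}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fat}{\operatorname{Fat}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Stability of the Jouanolou foliation]{A short proof of the structural
stability of the Jouanolou foliation of degree 2}
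\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of a theorem of Alvarez and Deroin: the
Jouanolou foliation of degree~2 is structurally stable, its Fatou set is a disc
bundle over the Klein quartic, and none of its leaves is dense. The conjugacy is
obtained by integrating a log-Lipschitz vector field given by an explicit
integral.
\end{abstract}

\maketitle

\section{Introduction and statement of the main theorem}

Let $\mathbf F_d$ be the space of algebraic foliations of degree $d\ge2$ of the
complex projective plane $\PP^2$, with the topology given by the coefficients.
A foliation is \emph{structurally stable} if it can be carried to every
sufficiently close element of $\mathbf F_d$ by a homeomorphism of $\PP^2$ that
sends leaves to leaves and singularities to singularities.

The classical results point away from stability. Il'yashenko \cite{Il} found
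rigidity and dense leaves for almost all foliations with an invariant line, and
Loray and Rebelo \cite{LR} found the same behaviour on an open subset of
$\mathbf F_d$. Alvarez and Deroin \cite{AD} discovered the opposite behaviour
in the foliation $\JJ$ induced by the field
\[
J(x,y,z)=(y^2,z^2,x^2)
\]
on $\C^3$, which is Jouanolou's example of a foliation without invariant
algebraic curves \cite{Jo}. The purpose of this paper is to give a simpler proof
of their theorem.

\begin{maintheorem}[Alvarez--Deroin]
The foliation $\JJ$ is structurally stable. There is a holomorphic submersion
from its Fatou set onto the Klein quartic whose fibres are leaves, and this map
is a smooth locally trivial bundle of discs. No leaf of $\JJ$ is dense in
$\PP^2$.
\end{maintheorem}

There are two definitions of the Fatou set, one due to Ghys, G\'omez-Mont and
Saludes \cite{GGS} and one due to Asuke \cite{As}. As in \cite{AD}, the theorem
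is proved for both.

The proof in \cite{AD} constructs the stable and unstable foliations of a real
flow tangent to the leaves, and applies Robinson's stability theorem \cite{Ro}
to that flow. The resulting homeomorphism is then corrected, band by band,
using an action of the affine group. The inequality on which everything rests is
checked by computer. Gehlawat \cite{Ge} has since proved stability in every
degree, answering a question of Deroin \cite{De} (a survey that we know only
through \cite{Ge}). He verifies by hand the analogous inequality for a smoothed
$\ell^{d+1}$ norm. This removes the computer, but his conjugacy still comes from
the construction of \cite{AD}.

The present proof needs no stable or unstable manifolds, no stability theorem
for flows, no affine action and no bands. The inequality becomes a sum of
squares, and the Klein quartic appears directly as a cyclic cover of the sphere.
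Beyond textbook material, the only result quoted is Asuke's general inclusion
between the two Fatou sets. We do not treat the other results of \cite{AD,Ge},
such as the topology of the leaves in the Julia set.

Several ideas are borrowed. From \cite{AD} come the properties $\PB$ and $\PS$,
the surface $B$, the real field up to a positive factor, and the use of
$\det(p,V,\cdot)$ to measure transverse expansion and to locate the Julia set.
Reading the equation of $B$ as the closing of a triangle also occurs in
\cite{Ge}. The path method is Moser's \cite{Mo}; it was applied to Anosov
systems in \cite{LMM}. Log-Lipschitz fields whose flows preserve a foliation are
the basic tool of \cite{GGS}. Retracting a leaf to its point of least norm goes
back at least to \cite{CKP}, and coning off near a singularity to \cite{Gu}.
Our normalisation of the real field resembles Levenberg's damping of Newton's
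method \cite{Le}. The contribution of this paper lies in
Lemma~\ref{l:contraction} and Propositions~\ref{p:nu}, \ref{p:PB}
and~\ref{p:klein}, and in the route that they open.

\tableofcontents

\section{Strategy for proving the structural stability theorem}

A foliation $\FF\in\mathbf F_d$ is induced by a homogeneous polynomial vector
field $V$ of degree $d$ on $\C^3$. After subtracting
$(\operatorname{div}V)\,p/(d+2)$, we may assume that $\operatorname{div}V=0$.
This operation is linear, so the foliations close to $\FF$ are induced by
divergence-free fields close to $V$. \emph{All fields $V$ below are
divergence-free and vanish only at the origin.}

The \emph{real field} $W$ moves a point along its $V$-orbit in the direction in
which the norm decreases fastest. Property $\PB$ says that the critical points
of the norm on the orbits are nondegenerate minima; they project to a surface
$B\subset\PP^2$. Property $\PS$ says that the singularities of $\FF$ are
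hyperbolic and are sources of $W$. We reprove the criterion of \cite{AD}: under
these two properties, the Fatou set is a disc bundle over $B$ and $\FF$ is
structurally stable. There are three steps.

First, we choose the speed of $W$ so that its flow contracts all Euclidean
lengths along the orbits of $V$ exponentially (\S\ref{s:hyp}). Each orbit then
shrinks either to the origin or to its point of least norm. This gives the disc
bundle (\S\ref{s:wandering}) and the Fatou set (\S\ref{s:fatou}).

Second, we join $V$ to a nearby field by a segment and look for an isotopy
following the foliations (\S\ref{s:stab}). Its normal velocity must be a
primitive of an explicit polynomial along the orbits. We obtain such a primitive
by integrating along the trajectories of $W$. It is log-Lipschitz, which is
enough to generate a flow.

Third, we check $\PB$ and $\PS$ for $J$ and identify $B$ (\S\ref{s:main}).

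\section{Notation}

\begin{itemize}
\item $\langle p,q\rangle=\sum p_i\bar q_i$ is the Hermitian product of $\C^3$,
and $[p]\in\PP^2$ is the class of $p\ne0$.
\item $S$ is the singular set of $\FF$, that is, the set of $[p]$ with
$V(p)\in\C p$.
\item An \emph{orbit} is a complex integral curve of $V$ in $\C^3\setminus\{0\}$.
The leaves of $\FF$ are the projections of the orbits that do not lie over $S$.
\item $t$ is the complex time on an orbit, defined locally up to translation.
Subscripts $t$ and $\bar t$ denote derivatives along the orbits. The real time
of the flow of $W$ is $s$.
\item A function $g$ is \emph{homogeneous of degree $k$} if
$g(\alpha p)=\alpha^kg(p)$ for all $\alpha\in\C^*$.
\item $C$ is a positive constant, which may change from line to line.
\end{itemize}

\section{The real field and the properties
\texorpdfstring{$\PB$ and $\PS$}{PB and PS}}

\subsection{Definition of the real field}
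Put
\begin{gather*}
h=\|p\|^2,\qquad F=h_t=\langle V,p\rangle,\qquad \kappa=|F|^2/h,\\
A=F_{\bar t}=\|V\|^2,\qquad Q=F_t=\langle DV(V),p\rangle .
\end{gather*}
The Cauchy--Schwarz inequality gives $\kappa\le A$. For $\varepsilon>0$, define
\[
N=\kappa+\varepsilon h^d,\qquad u=-\bar F/N,\qquad \tW=uV .
\]
The function $u$ is smooth and homogeneous of degree $1-d$. So the equation
$\dd p/\dd s=\tW(p)$ defines a complete real flow $\phi^s$ on
$\C^3\setminus\{0\}$, which commutes with scalar multiplication and preserves
each orbit. It induces a flow $\Phi^s$ on $\PP^2$, whose generator $W$ is the
real field. Since $\dd h/\dd s=-2|F|^2/N$, we have
\begin{equation}\label{e:norm}
\|\phi^s(p)\|\le\|p\|\qquad(s\ge0).
\end{equation}
Let $\tB=\{F=0\}\subset\C^3\setminus\{0\}$, and let $B$ be its image in $\PP^2$.
The zero set of $\tW$ is $\tB$, and that of $W$ is $B\cup S$. The sets $B$ and
$S$ are disjoint, because $V$ does not vanish.

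\subsection{The property \texorpdfstring{$\PB$}{PB}}

\begin{definition}
The field $V$ satisfies $\PB$ if $|Q|<A$ on $\tB$.
\end{definition}

\begin{lemma}\label{l:B}
Assume $\PB$. Then $\tB$ is a real submanifold of codimension two, transverse to
the orbits, and $B$ is a compact surface transverse to $\FF$. For small
$\varepsilon>0$,
\begin{equation}\label{e:eps}
\kappa^2+\varepsilon h^d\,(A-|Q|-d\kappa)>0\qquad\text{on }\C^3\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Along an orbit, $\dd F=Q\,\dd t+A\,\dd\bar t$. This real-linear map is
invertible when $|Q|<A$, which proves the first assertion. It suffices to check
\eqref{e:eps} on the unit sphere. The compact part of the sphere on which
$A-|Q|-d\kappa\le0$ does not meet $\tB$, so $\kappa$ has a positive lower bound
there, and \eqref{e:eps} holds there for small $\varepsilon$. On the rest of the
sphere it holds for every $\varepsilon>0$.
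\end{proof}

The local holomorphic first integrals of $\FF$ restrict to charts on $B$, which
thus becomes a Riemann surface. From now on we assume $\PB$ and fix
$\varepsilon$ satisfying \eqref{e:eps}. This inequality is an open condition on
$V$, so we keep the same $\varepsilon$ for all nearby fields.

\subsection{The property \texorpdfstring{$\PS$}{PS}}

\begin{definition}
The field $V$ satisfies $\PS$ if every singularity of $\FF$ is hyperbolic (its
two eigenvalues are linearly independent over $\R$) and is a source of $W$ (all
eigenvalues of $DW$ there have positive real part).
\end{definition}

Being a source is unaffected by multiplying $W$ by a smooth positive function.
So $\PS$ does not depend on $\varepsilon$, and it is the property of the same
name in \cite{AD}.

\begin{lemma}\label{l:balls}
Assume $\PS$. There are disjoint smooth charts $\{w\in\R^4:|w|\le3\}$, centred
at the points of $S$, with the following properties. Let $M\subset M^+$ be the
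complements in $\PP^2$ of the open balls of radius $2$ and $1$ respectively.
For $V$ and for every field close to $V$:
\begin{enumerate}
\item $M^+$ contains no singularity, and $|w|$ has positive derivative along $W$
when $1\le|w|\le3$. In particular, $M$ and $M^+$ are forward invariant.
\item Each ball $\Delta=\{|w|\le2\}$ contains exactly one singularity $o$. The
map $(q,s)\mapsto\Phi^{-s}(q)$ is a homeomorphism from
$\partial\Delta\times[0,\infty)$ onto $\Delta\setminus\{o\}$, and it tends to
$o$ uniformly as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a source there are linear coordinates in which the symmetric part of $DW$ is
positive definite. After rescaling them, this holds on the whole ball
$|w|\le3$, and that ball misses $B$. Assertion (1) follows for $V$. All these
conditions persist for nearby fields.

The backward flow then maps the convex set $\Delta$ into itself and shrinks
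distances at a uniform exponential rate. So it has a unique fixed point $o$,
which attracts $\Delta$ uniformly. This point is the only zero of $W$ in
$\Delta$, hence the only singularity. Every other point of $\Delta$ moves away
from $o$ exponentially under the forward flow until it crosses
$\partial\Delta$, and it crosses once and transversally.
\end{proof}

In particular, $\Phi^s$ sends any compact subset of $\PP^2\setminus S$ into $M$
when $s$ is large.

\section{Hyperbolicity of \texorpdfstring{$W$}{W}}\label{s:hyp}

\subsection{Contraction along the orbits}

\begin{lemma}\label{l:contraction}
There are constants $c,C>0$, valid for all fields close to $V$, such that
\begin{equation}\label{e:contraction}
\|D\phi^s(w)\|\le Ce^{-cs}\|w\|\qquad\text{for all }p,\ w\in\C V(p),\ s\ge0 .
\end{equation}
In particular, taking $w=\tW(p)$,
\begin{equation}\label{e:speed}
\|\tW(\phi^s(p))\|\le Ce^{-cs}\|p\| .
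\end{equation}
\end{lemma}

\begin{proof}
On an orbit the flow reads $\dd t/\dd s=u$. Write
$D\phi^s(w)=v(s)\,V(\phi^s(p))$, with $w\ne0$. Then
$\dd v/\dd s=u_tv+u_{\bar t}\bar v$, where
\[
u_t=-\frac AN+\frac{\bar FN_t}{N^2},\qquad
u_{\bar t}=-\frac{\overline{QN-FN_t}}{N^2}.
\]
Moreover $\frac{\dd}{\dd s}\log\sqrt N=-\Re(\bar FN_t)/N^2$. Adding, we get
\begin{equation}\label{e:rate}
\frac{\dd}{\dd s}\log\big(\sqrt N\,|v|\big)\le-\frac{AN-|QN-FN_t|}{N^2}.
\end{equation}
Now $hN_t=Q\bar F+F(A-\kappa+d\varepsilon h^d)$, so that
\[
QN-FN_t=\varepsilon h^dQ-\frac{F^2}{h}\,(A-\kappa+d\varepsilon h^d).
\]
Since $|F^2/h|=\kappa\le A$, it follows that
\begin{align*}
AN-|QN-FN_t|
&\ge A\kappa+\varepsilon h^dA-\varepsilon h^d|Q|
-\kappa(A-\kappa+d\varepsilon h^d)\\
&=\kappa^2+\varepsilon h^d(A-|Q|-d\kappa).
\end{align*}
This is positive by \eqref{e:eps}. The right side of \eqref{e:rate} is invariant
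under scaling and continuous in $(V,p)$, so it is at most a constant $-c<0$.
Finally $N/A$ is bounded above and below, so $\sqrt N\,|v|$ is comparable to
$\|D\phi^s(w)\|=\sqrt A\,|v|$.
\end{proof}

\subsection{The transverse direction}
Consider the holomorphic $1$-form
\[
\Omega_p(v)=\det(p,V(p),v).
\]
It satisfies $\Omega_{\alpha p}(\alpha v)=\alpha^{d+2}\Omega_p(v)$. When
$[p]\notin S$, its kernel is the plane $E_p=\C p+\C V(p)$. So $\Omega$
identifies the sections of the normal bundle of $\FF$ with the homogeneous
functions of degree $d+2$, and $|\Omega_p(v)|/\|p\|^{d+2}$ is a Hermitian metric
on that bundle.

\begin{lemma}\label{l:omega}
The flow $\phi^s$ preserves $\Omega$. If $\tau$ is a local holomorphic
submersion defining $\FF$, viewed as a function of degree $0$ on a cone of
$\C^3$, then $\dd\tau=\mu\,\Omega$, where $\mu$ is holomorphic, nowhere zero and
locally constant on the orbits.
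\end{lemma}

\begin{proof}
Let $a$ be a smooth complex function, and transport $(p,v)$ by the flow of $aV$.
The derivative of $\Omega_p(v)$ is
\[
a\big[\det(p,DV(V),v)+\det(p,V,DV(v))\big]
=a\big[(\operatorname{div}V)\,\Omega_p(v)-\det(DV(p),V,v)\big].
\]
Here $DV(p)$ is the differential of $V$ applied to the vector $p$, which is a
multiple of $V$ by Euler's identity. So the derivative vanishes. The case $a=u$
is the first assertion. The forms $\dd\tau$ and $\Omega$ have the same kernel,
and taking $a$ constant shows that the complex flow of $V$ preserves both. Hence
it preserves their ratio $\mu$.
\end{proof}

Thus a section of the normal bundle is invariant under holonomy exactly when the
corresponding function is constant on the orbits.

\section{Construction of a wandering set}\label{s:wandering}

By \eqref{e:speed}, the limit
\[
r(p)=\lim_{s\to+\infty}\phi^s(p)
\]
exists locally uniformly. The map $r$ is continuous and homogeneous of degree
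$1$. It takes its values in $\tB\cup\{0\}$, is the identity on $\tB$, and
vanishes over $S$. It is constant on each orbit, because \eqref{e:contraction}
makes the length of $\phi^s(\gamma)$ tend to zero for every smooth path $\gamma$
in an orbit. Therefore
\[
\DD=\{[p]:r(p)\ne0\}
\]
is an open union of leaves, and $\pi([p])=[r(p)]$ defines a retraction
$\pi:\DD\to B$.

\begin{theorem}\label{t:bundle}
Under $\PB$, the map $\pi$ is a holomorphic submersion whose fibres are leaves,
and it is a smooth locally trivial bundle of discs.
\end{theorem}

\begin{proof}
Let $b\in\tB$. Choose a flow box of $V$ around $b$ in which every plaque meets
$\tB$ once, transversally. In this box, $r$ is the projection to $\tB$ along the
plaques. Since $r=r\circ\phi^s$, the map $r$ is a smooth submersion from
$\{r\neq0\}$ onto $\tB$, and $r^{-1}(b)$ is the orbit $L_b$ of $b$. Hence $\pi$
is a submersion whose fibres are leaves. Locally it is the projection to a
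transversal followed by a holonomy map to $B$, so it is holomorphic.

By \eqref{e:norm} we have $\|p\|\ge\|b\|$ on $L_b$, so $L_b$ is a closed smooth
complex curve in $\C^3$. Its induced metric $\|V\|^2|\dd t|^2$ is therefore
complete, and has nonpositive curvature because $\log\|V\|$ is subharmonic. The
curve $L_b$ is simply connected, since $\phi^s$ pushes any loop into the plaque
of $b$. By the Cartan--Hadamard theorem, $\exp_b:\C V(b)\to L_b$ is a
diffeomorphism.

These maps depend smoothly on $b$ and commute with scalar multiplication.
Together they give a $\C^*$-equivariant diffeomorphism, over $\tB$, from the
line bundle $\C V|_{\tB}$ onto $\{r\ne0\}$. Dividing by $\C^*$ identifies
$\pi:\DD\to B$ with a smooth complex line bundle over $B$, whose fibres are open
discs.
\end{proof}

\section{The Fatou/Julia decomposition}\label{s:fatou}

Assume $\PS$. Both Fatou sets are unions of leaves, defined from the holonomy of
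$\FF$ on $\PP^2\setminus S$. The singularities belong to neither.

A point is in $\Fat_{\rm GGS}$ if some continuous holonomy-invariant section of
the normal bundle is nonzero at that point and has the following regularity. On
transversals it is written $\beta(\tau)\,\partial/\partial\tau$, with $\beta$
locally in the Sobolev space $W^{1,2}$ and $\bar\partial\beta$ essentially
bounded \cite{GGS}.

For the second definition, take transversals $T'\Subset T$, both finite unions
of bounded discs, coming from flow boxes that cover $M$. A point of $T'$ is in
$\Fat_{\rm A}$ if it has a neighbourhood $U$ such that every holonomy germ from
$U$ to $T'$ extends to a holonomy map $U\to T$ \cite{As}. One always has
$\Fat_{\rm GGS}\subset\Fat_{\rm A}$ \cite[Proposition 4.2]{As}.

We need a removability lemma of a standard kind.

\begin{lemma}\label{l:sobolev}
Let $\beta$ be a continuous complex function on a plane domain. Suppose that on
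$\{\beta\ne0\}$ it is smooth and $\bar\partial\beta$ is bounded. Then $\beta$ is
locally in $W^{1,2}$, and its distributional $\bar\partial$-derivative is
essentially bounded.
\end{lemma}

\begin{proof}
After multiplying by a cutoff function, we may assume that $\beta$ has compact
support. Let $\delta>0$ be a regular value of $|\beta|$, and put
$U_\delta=\{|\beta|>\delta\}$. Applying Stokes' formula twice gives
\[
\int_{U_\delta}\big(|\partial\beta|^2-|\bar\partial\beta|^2\big)
=\frac{\delta^2}{2}\int_{\partial U_\delta}\dd\arg\beta=0 .
\]
So $\nabla\beta$ is square integrable on $\{\beta\ne0\}$. The Lipschitz
functions $\max(0,1-\delta/|\beta|)\,\beta$ converge uniformly to $\beta$ as
$\delta\to0$. By dominated convergence, their gradients converge in $L^2$ to
$\mathbf 1_{\{\beta\ne0\}}\nabla\beta$, which is thus the distributional
gradient of $\beta$.
\end{proof}

\begin{proposition}\label{p:fatou}
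Under $\PB$ and $\PS$, we have $\Fat_{\rm GGS}=\Fat_{\rm A}=\DD$.
\end{proposition}

\begin{proof}
We first show that $\DD\subset\Fat_{\rm GGS}$. Let $\eta$ be a smooth vector
field on $B$. As a normal field, it corresponds to a function $g$ on $\tB$,
homogeneous of degree $d+2$. Put $g(0)=0$. Then $g\circ r$ is continuous and
constant on the orbits, so it defines a continuous invariant normal field. This
field vanishes off $\DD$. On a transversal in $\DD$, in local coordinates, it is
$\beta=(\eta\circ\pi)/\pi'$. Thus
$|\bar\partial\beta|=|\bar\partial\eta|\circ\pi$ is bounded, and
Lemma~\ref{l:sobolev} applies. Since $\eta$ can be chosen nonzero at any given
point, the inclusion follows.

It remains to show that $\Fat_{\rm A}\subset\DD$. Every leaf meets $M$, so
consider $[p]\in M\setminus\DD$. Its forward trajectory stays in $M$, and
$\phi^s(p)\to0$. By Lemma~\ref{l:omega}, the holonomy along this trajectory up to
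time $s$ multiplies the normal metric by $(\|p\|/\|\phi^s(p)\|)^{d+2}$, which
tends to infinity. We obtain holonomy germs at one point of $T'$, with values in
$T'$, whose derivatives are unbounded. By Cauchy's estimate they cannot all
extend to maps from a fixed neighbourhood into $T$. So
$[p]\notin\Fat_{\rm A}$.
\end{proof}

\section{Structural stability}\label{s:stab}

\begin{theorem}\label{t:stab}
If $V$ satisfies $\PB$ and $\PS$, then $\FF$ is structurally stable.
\end{theorem}

Put $V_0=V$, let $V_1$ be a nearby field, and let
$V_\lambda=(1-\lambda)V_0+\lambda V_1$ for $0\le\lambda\le1$. We take $V_1$ so
close to $V_0$ that Lemmas~\ref{l:balls} and~\ref{l:contraction} apply to every
$V_\lambda$, with the same balls and the same constants. Objects attached to
$V_\lambda$ carry the index $\lambda$, which we omit when $\lambda$ is fixed.
The polynomial
\[
P(p)=\det(p,V_0(p),V_1(p))
\]
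has degree $2d+1$ and equals $\Omega_\lambda(V_1-V_0)$ for every $\lambda$.

A function is \emph{log-Lipschitz} if, locally, its values at two points at
distance $\delta\le1/2$ differ by at most $C\delta\log(1/\delta)$.

\subsection{A primitive along the orbits}

\begin{proposition}\label{p:nu}
The integral
\[
\nu_\lambda(p)=-\int_0^\infty(u_\lambda P)\big(\phi_\lambda^s(p)\big)\,\dd s
\]
converges and has the following properties.
\begin{enumerate}
\item It is continuous in $(\lambda,p)$ and homogeneous of degree $d+2$ in $p$.
\item Along each orbit of $V_\lambda$, we have $\dd\nu_\lambda=P\,\dd t$.
\item Over the interior of $M^+$, it is log-Lipschitz in $p$, uniformly in
$\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
All constants below are independent of $\lambda$. Put $G=uP$ and
$G_s=G\circ\phi^s$. These functions are smooth and homogeneous of degree $d+2$.

(1) On an orbit, the holomorphic form $\omega=P\,\dd t$ satisfies
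$|\omega(w)|\le C\|p\|^{d+1}\|w\|$, and $G=\omega(\tW)$. So \eqref{e:norm} and
\eqref{e:speed} give
\begin{equation}\label{e:G}
|G_s(p)|\le Ce^{-cs}\|p\|^{d+2}.
\end{equation}
The integral therefore converges locally uniformly in $(\lambda,p)$.

(2) Let $\gamma$ be a smooth path from $p$ to $q$ in an orbit. Since $\omega$ is
closed, Stokes' formula on the rectangle swept out by $\gamma$ under the flow
gives
\[
\int_{\phi^T(\gamma)}\omega-\int_\gamma\omega
=\int_0^T\big(G_s(q)-G_s(p)\big)\,\dd s .
\]
As $T\to\infty$, the first integral tends to zero by \eqref{e:norm} and
\eqref{e:contraction}. Hence $\nu(q)-\nu(p)=\int_\gamma\omega$.

(3) We show that the differentials of the $G_s$ are uniformly bounded. Let
$[p]\in M^+$. First,
\begin{equation}\label{e:dG}
|\dd G_s(w)|\le Ce^{-cs}\|p\|^{d+1}\|w\|\qquad\text{for }w\in E_p .
\end{equation}
For $w\in\C V(p)$, this follows from $\|\dd G\|\le C\|p\|^{d+1}$, \eqref{e:norm}
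and \eqref{e:contraction}. For $w\in\C p$, it follows from homogeneity and
\eqref{e:G}. The general case follows because the angle between these two lines
is bounded below over $M^+$.

Next, let $L(s)$ be the least constant such that
\[
|\dd G_s(v)|\le L(s)\,|\Omega_p(v)|\qquad
\text{for all }[p]\in M^+\text{ and }v\perp E_p .
\]
By homogeneity it is enough to test this for $\|p\|=\|v\|=1$, and then
$|\Omega_p(v)|$ is bounded above and away from zero. For such $p$ and $v$, put
$q=\phi^1(p)$. We have $[q]\in M^+$ and $\|q\|\le1$. Decompose
\[
D\phi^1(v)=v'+w,\qquad v'\perp E_q,\quad w\in E_q .
\]
Then $\|w\|\le C$ by compactness, and $\Omega_q(v')=\Omega_p(v)$ by
Lemma~\ref{l:omega}. Since $G_{s+1}=G_s\circ\phi^1$, estimate \eqref{e:dG} at
$q$ gives $|\dd G_{s+1}(v)|\le L(s)|\Omega_p(v)|+Ce^{-cs}$. Thus
\[
L(s+1)\le L(s)+Ce^{-cs}.
\]
As $L$ is bounded on $[0,1]$, it is bounded on $[0,\infty)$. Together with
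\eqref{e:dG}, this gives $\|\dd G_s\|\le C\|p\|^{d+1}$ over $M^+$.

Finally, let $p$ and $p'$ be at distance $\delta\le1/2$ in a small closed ball
lying over $M^+$. The last bound and \eqref{e:G} give
\[
|\nu(p)-\nu(p')|\le C\int_0^\infty\min(\delta,e^{-cs})\,\dd s
\le C\delta\log(1/\delta).\qedhere
\]
\end{proof}

\subsection{Stability away from the singularities}
We use Osgood's theorem \cite[Chapters III and V]{Ha}. It says that a continuous
time-dependent vector field which is log-Lipschitz in space, uniformly in time,
has unique local solutions, and that they depend continuously on the initial
condition.

\begin{proposition}\label{p:M}
There is a homeomorphism $H$ of $M$ preserving each boundary sphere, such that
$H$ sends paths in leaves of $\FF_0$ to paths in leaves of $\FF_1$, and $H^{-1}$
does the reverse.
\end{proposition}

\begin{proof}
For $[p]$ in the interior of $M^+$, take the unique vector orthogonal to
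$\C p+\C V_\lambda(p)$ on which $\Omega_\lambda$ has the value
$\nu_\lambda(p)$. It is homogeneous of degree $1$ in $p$, so it defines a vector
field $\xi^0_\lambda$ on the interior of $M^+$. Let $\rho=|w|$ in the charts of
Lemma~\ref{l:balls}. Let $\chi$ be a smooth function supported in
$\{1<\rho<3\}$ and equal to $1$ near $\partial M$. Put
\[
\xi_\lambda=\xi_\lambda^0
-\chi\,\frac{\dd\rho(\xi^0_\lambda)}{\dd\rho(W_\lambda)}\,W_\lambda .
\]
This field has the same normal component as $\xi^0_\lambda$, and it is tangent
to the spheres $\{\rho=\text{const}\}$ near $\partial M$. By
Proposition~\ref{p:nu}, Osgood's theorem applies to the equation
$\dd q/\dd\lambda=\xi_\lambda(q)$. The solutions starting in $M$ stay in $M$, so
they are defined on all of $[0,1]$. The flow from time $\lambda$ to time
$\lambda'$ is then a homeomorphism $H_{\lambda,\lambda'}$ of $M$ that preserves
each boundary sphere.

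Near any point of $M\times[0,1]$, choose flow boxes for the $\FF_\lambda$ that
depend holomorphically on $\lambda$, and let $\tau_\lambda$ be their transverse
coordinate. Write $\dd\tau_\lambda=\mu_\lambda\Omega_\lambda$ as in
Lemma~\ref{l:omega}. Along a solution $q(\lambda)$,
\[
\frac{\dd}{\dd\lambda}\tau_\lambda(q(\lambda))=\beta_\lambda(q(\lambda)),
\qquad\text{where}\quad
\beta_\lambda=\partial_\lambda\tau_\lambda+\mu_\lambda\nu_\lambda .
\]
Differentiating the identity $\dd\tau_\lambda(V_\lambda)=0$ with respect to
$\lambda$ gives
\[
(\partial_\lambda\tau_\lambda)_t=-\dd\tau_\lambda(V_1-V_0)=-\mu_\lambda P .
\]
On the other hand, by Lemma~\ref{l:omega} and Proposition~\ref{p:nu}(2), the
function $\mu_\lambda\nu_\lambda$ is holomorphic along the orbits, with
derivative $\mu_\lambda P$. So $\beta_\lambda$ is constant on the plaques of
$\FF_\lambda$.

Consequently the transverse coordinate of a solution obeys an equation of its
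own, $\dd\tau/\dd\lambda=\beta_\lambda(\tau)$, whose right side is
log-Lipschitz. By uniqueness, two solutions that start on a common plaque remain
on a common plaque as long as they stay in the box. Cover $M\times[0,1]$ by
finitely many such boxes. Since $\xi$ is bounded on $M$, there is $\delta>0$ such
that $H_{\lambda,\lambda'}$ sends leafwise paths to leafwise paths whenever
$|\lambda-\lambda'|\le\delta$. By composition, the same is true of $H=H_{0,1}$
and of $H^{-1}=H_{1,0}$.
\end{proof}

\subsection{Global structural stability}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Extend $H$ to each ball $\Delta$ by
\[
H\big(\Phi_0^{-s}(q)\big)=\Phi_1^{-s}\big(H(q)\big)
\qquad(q\in\partial\Delta,\ s\ge0),
\]
and send the singularity of $\FF_0$ in $\Delta$ to that of $\FF_1$. By
Lemma~\ref{l:balls}(2), this is a homeomorphism of $\PP^2$.

Let $q_1$ and $q_2$ lie on the same leaf of $\FF_0$. We must show that their
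images lie on the same leaf of $\FF_1$. Moving a point of $\Delta$ along its
trajectory to $\partial\Delta$ does not change the leaf of its image, so we may
assume that $q_1,q_2\in M$. Join them by a path $\gamma$ in their leaf. For large
$s$ the path $\Phi_0^s(\gamma)$ lies in $M$, and so do the forward trajectories
of $q_1$ and $q_2$. Hence $q_1$ and $q_2$ are joined by a leafwise path inside
$M$, and Proposition~\ref{p:M} applies. The same argument works for $H^{-1}$, so
$H$ maps each leaf onto a leaf.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

Now let $d=2$ and $V=J$. This field is divergence-free and vanishes only at the
origin.

\subsection{A symmetry of order seven}
Let $\zeta=e^{2\pi i/7}$ and $\sigma(x,y,z)=(\zeta x,\zeta^4y,\zeta^2z)$. The
map $\sigma$ is unitary and satisfies $J\circ\sigma=\sigma\circ J$. So it
preserves $\JJ$, $W$ and $B$, and it acts holomorphically on $B$.

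A singularity has a representative with $J(p)=p$. This means $z=x^2$, $y=x^4$
and $x^7=1$. So $S$ is the $\sigma$-orbit of $[1:1:1]$.

\subsection{The property \texorpdfstring{$\PS$}{PS}}

\begin{lemma}\label{l:PS}
The field $J$ satisfies $\PS$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $p_0=(1,1,1)$. In the affine chart
$x+y+z=3$, the foliation is defined by $J-\frac13(x^2+y^2+z^2)\,p$, and $W$ is
$u$ times this field. The linear part of this field at $p_0$ is
$w\mapsto2(w_2,w_3,w_1)-w$ on the plane $w_1+w_2+w_3=0$. Its eigenvalues
$-2\pm i\sqrt3$ are linearly independent over $\R$ and have negative real part.
Since $u(p_0)=-3/N(p_0)<0$, the point is a source of $W$.
\end{proof}

\subsection{The property \texorpdfstring{$\PB$}{PB}}
Put $X=|x|^2$, $Y=|y|^2$, $Z=|z|^2$ and
\begin{gather*}
(a_1,a_2,a_3)=(\bar xy^2,\ \bar yz^2,\ \bar zx^2),\\
(q_1,q_2,q_3)=(\bar xyz^2,\ \bar yzx^2,\ \bar zxy^2).
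\end{gather*}
Then $F=a_1+a_2+a_3$, $Q=2(q_1+q_2+q_3)$ and $A=X^2+Y^2+Z^2$. Below, $\sum$
denotes the sum over the cyclic permutations of $(x,y,z)$.

\begin{proposition}\label{p:PB}
On $\tB$ we have
\[
A^2-|Q|^2=\sum Y^2(Y-2X)^2+2\sum X^2Y^2>0 .
\]
In particular, $J$ satisfies $\PB$.
\end{proposition}

\begin{proof}
We have $|q_1|^2=XYZ^2$ and $q_1\bar q_2=Z\,a_1\bar a_3$. The relation
$a_1+a_3=-a_2$ gives
\[
2\Re(a_1\bar a_3)=|a_2|^2-|a_1|^2-|a_3|^2=YZ^2-XY^2-ZX^2 .
\]
Therefore
\[
\tfrac14|Q|^2=\sum\big(XYZ^2+YZ^3-XY^2Z-Z^2X^2\big)=\sum\big(XY^3-X^2Y^2\big).
\]
Subtracting $|Q|^2$ from $A^2=\sum Y^4+2\sum X^2Y^2$ gives the identity. If the
second sum in the statement vanishes, then only one of $X,Y,Z$ is nonzero, and
the first sum is positive.
\end{proof}

\subsection{The surface \texorpdfstring{$B$}{B} is the Klein quartic}

\begin{proposition}\label{p:klein}
The Riemann surface $B$ is biholomorphic to the Klein quartic
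$\mathcal K=\{x^3y+y^3z+z^3x=0\}$.
\end{proposition}

\begin{proof}
Let $\mathbf T=\{xyz\ne0\}\subset\PP^2$, a group under coordinatewise
multiplication. The equation $a_1+a_2+a_3=0$ shows that $B\setminus\mathbf T$
consists of the three coordinate points. They are fixed by $\sigma$.

The map $m:[x:y:z]\mapsto[a_1:a_2:a_3]$ is an endomorphism of the real Lie group
$\mathbf T$. On its kernel, $|xy|=|z|^2$ and $|yz|=|x|^2$, so $|x|=|y|=|z|$. The
equations $a_1=a_2=a_3$ then read $y^2/x=z^2/y=x^2/z$. So the kernel is $S$, and
$m$ is a covering of degree $7$ with deck group $\langle\sigma\rangle$.

The set $B\cap\mathbf T$ is the preimage under $m$ of the line
$a_1+a_2+a_3=0$ with three points removed. Hence the compact Riemann surface
$B/\langle\sigma\rangle$ is, after removal of three points, homeomorphic to a
thrice-punctured sphere. It is therefore $\PP^1$. Thus $B$ is a cyclic cover of
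$\PP^1$ of degree $7$, branched over three points. It is connected because
$\sigma$ has a fixed point.

The complex tangent line of $B$ at a point is the normal line of $\JJ$. At
$[1:0:0]$, $[0:1:0]$ and $[0:0:1]$, the field $J$ points along the $z$-, $x$-
and $y$-axis respectively. So the normal lines have coordinates $y/x$, $z/y$ and
$x/z$, and the multipliers of $\sigma$ at its fixed points on $B$ are
\[
\zeta^3,\quad\zeta^5,\quad\zeta^6 .
\]

The map $\sigma^{-1}$ preserves $\mathcal K$, and its fixed points there are the
same three points. Local coordinates on $\mathcal K$ at these points are $z/x$,
$x/y$ and $y/z$, so the multipliers of $\sigma^{-1}$ are $\zeta^6$, $\zeta^3$
and $\zeta^5$. Since $\mathcal K$ has genus $3$, the Riemann--Hurwitz formula
gives $\mathcal K/\langle\sigma\rangle\simeq\PP^1$.

Identify the two quotient spheres by the M\"obius map that matches branch points
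with equal multipliers. In either cover, the monodromy of a small positive loop
around a branch point is the power of the chosen generator ($\sigma$ or
$\sigma^{-1}$) whose multiplier above that point is $\zeta$. So the two
monodromy homomorphisms to $\mathbf Z/7$ coincide. The unbranched covers are
therefore isomorphic, and the isomorphism extends across the three punctures.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Lemma~\ref{l:PS} and Proposition~\ref{p:PB}, the field $J$ satisfies $\PS$
and $\PB$. Theorem~\ref{t:stab} shows that $\JJ$ is structurally stable. Its
Fatou set is $\DD$ by Proposition~\ref{p:fatou}. By Theorem~\ref{t:bundle} and
Proposition~\ref{p:klein}, the map $\pi:\DD\to B\simeq\mathcal K$ is a
holomorphic submersion whose fibres are leaves, and a smooth locally trivial
bundle of discs. Finally, a leaf outside $\DD$ misses the nonempty open set
$\DD$, and a leaf $\pi^{-1}(b)$ misses the nonempty open set
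$\pi^{-1}(B\setminus\{b\})$. So no leaf is dense.
\end{proof}

\end{document}
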